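\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\FRel}{\mathbf{FRel}}
\newcommand{\GMet}{\mathbf{GMet}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title[Existence and Size of Quantitative Presentations]{Existence and Size of Quantitative Equational Presentations of Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mio, Sarkis and Vignudelli proved that every lifting of a finitary monad on sets to a category of generalised metric spaces is presented by a class of quantitative equations. We determine exactly which monads have such a presentation, and how large it must be. A monad is presentable if and only if it preserves surjections and its elements have finite supports. For every infinite cardinal $\kappa$, we characterise the monads that can be presented with fewer than $\kappa$ variables per equation. The least such $\kappa$, the rank, cannot be bounded, which answers a question of those authors. Indeed, on fuzzy relations and on metric spaces, every nontrivial finitary monad has a lifting of rank $\kappa$ for each infinite $\kappa$ that is not a Vop\v{e}nka cardinal, and has none if $\kappa$ is a Vop\v{e}nka cardinal larger than its signature. All its liftings can be presented by sets of equations if and only if Vop\v{e}nka's principle holds.
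\end{abstract}
\maketitle

\section{Introduction}

Presentations by operations and equations are the usual way to reason about the monads that model computational effects. On sets their scope is completely understood. The monads having a presentation are the finitary ones, a set of equations is always enough, and each equation needs only finitely many variables.

Quantitative algebra, introduced by Mardare, Panangaden and Plotkin \cite{MPP16}, carries this method over to spaces with a distance. In the version of Mio, Sarkis and Vignudelli \cite{MSV24}, carriers are fuzzy relations or generalised metric spaces, operations are arbitrary functions of finite arity, and the axioms are judgments
\[
\forall X.\,s=t \qquad\text{and}\qquad \forall X.\,s=_\epsilon t .
\]
The \emph{context} $X$ is a space of variables, of any cardinality, and it is interpreted by nonexpansive maps. The central presentation theorem of that paper \cite[Theorems 7.7 and 8.13]{MSV24} says that
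\begin{center}
every lifting of a finitary monad on $\Set$ is presented by a class of judgments.
\end{center}

This theorem leaves two gaps. First, its hypothesis is not necessary, and a categorical description of all presentable monads is left open in \cite[\S 7]{MSV24}. Secondly, the presentation it produces is a proper class in which every space occurs as a context. Whether some cardinal bounds the contexts that are really needed is the open problem closing \cite[\S 10]{MSV24}.

The closest known characterisations \cite{Ada22,ADV22,Ros22,MGR25,ADV26} concern enriched monads and nonexpansive operations. They assume a bound on the size of contexts, and on metric spaces they admit operations of infinite arity. They therefore settle neither question.

\subsection{Contributions}

Call a monad \emph{presentable} if it has a presentation in the sense of \cite{MSV24}. Its \emph{rank} is the least infinite cardinal $\kappa$ such that some presentation has only contexts with fewer than $\kappa$ points, and is $\infty$ if there is no such cardinal. We prove the following.

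\begin{enumerate}[(I)]
\item On any category of generalised metric spaces, a monad is presentable if and only if it preserves surjections and has finite supports (Theorem~\ref{thm:pres}). On metric spaces, the operations can be taken nonexpansive exactly when the monad is also enriched.
\item For every infinite $\kappa$, a presentable monad has rank at most $\kappa$ if and only if it is determined, in a precise sense, by the spaces with fewer than $\kappa$ points. For uncountable regular $\kappa$ this means that it preserves $\kappa$-directed colimits (Theorem~\ref{thm:rank}).
\item Let $N$ be any nontrivial finitary monad on $\Set$, and consider its liftings to fuzzy relations or to metric spaces. Every infinite cardinal that is not a Vop\v{e}nka cardinal is the rank of one of them. No Vop\v{e}nka cardinal larger than the signature of $N$ is. The word ``class'' in the theorem of \cite{MSV24} can be replaced by ``set'' if and only if Vop\v{e}nka's principle holds (Theorem~\ref{thm:spectrum}). In particular, the open problem has a negative answer, with no extra set-theoretic assumption.
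\item We characterise the categories of generalised metric spaces on which the ranks are bounded (Theorem~\ref{thm:base}). Among those defined by the usual metric and ultrametric axioms, they are exactly the ultrametric and the pseudo-ultrametric spaces, where finite contexts always suffice (Theorem~\ref{thm:five}).
\end{enumerate}

\subsection{Organisation of the Paper}

Section~\ref{sec:background} collects the definitions and the published results that we use. Results (I)--(IV) are proved in Sections~\ref{sec:pres}, \ref{sec:rank}, \ref{sec:liftings} and \ref{sec:bases}, in that order. Section~\ref{sec:comparison} relates them to earlier work and records the ideas we borrow. Section~\ref{sec:conclusion} lists what remains open.

\section{Technical Background}\label{sec:background}

Monads and theories are proper classes in general, so we work in G\"odel--Bernays set theory with global choice.

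\subsection{Generalised Metric Spaces}

A \emph{fuzzy relation} is a set $X$ with a function $d:X^2\to[0,1]$. A map $f$ is \emph{nonexpansive} if $d(fx,fy)\le d(x,y)$ for all $x,y$. This defines the category $\FRel$. A \emph{$\GMet$ category} is a full subcategory of $\FRel$ defined by a set of universally quantified implications, each with finitely many premises, whose premises and conclusion have the form $x=y$ or $d(x,y)\le\epsilon$. The following axioms can be expressed in this way:
\[
\begin{array}{ll@{\qquad}ll}
\text{(R)} & d(x,x)=0, & \text{(T)} & d(x,z)\le d(x,y)+d(y,z),\\
\text{(I)} & d(x,y)=0\Rightarrow x=y, & \text{(ST)} & d(x,z)\le\max\{d(x,y),d(y,z)\}.\\
\text{(S)} & d(x,y)=d(y,x), &&
\end{array}
\]
We call a $\GMet$ category \emph{standard} if it is defined by some subset of (R), (I), (S), (T). The empty subset gives $\FRel$, and all four axioms give the category $\Met$ of metric spaces.

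Throughout, $\C$ is a $\GMet$ category, and its objects are called \emph{spaces}. Subspaces of spaces are spaces. The category $\C$ is reflective in $\FRel$, with surjective reflection maps \cite[\S\S 5, 8]{MSV24}. We write $Dn$ for the reflection of $\{1,\dots,n\}$ with all distances $1$. It has at most $n$ points, and we identify tuples $\bar x\in X^n$ with nonexpansive maps $\bar x:Dn\to X$.

An \emph{$n$-pointed space} is a pair $(X,\bar x)$ with $\bar x\in X^n$, where $n\ge0$ is finite. A \emph{pointed map} is a nonexpansive map preserving the tuple.

\subsection{Quantitative Algebras and Presentations}

A signature $\Sigma$ is a set of operation symbols of finite arity. A \emph{quantitative algebra} is a space $A$ with an arbitrary $\Sigma$-algebra structure on its points. Homomorphisms are required to be nonexpansive, and subalgebras carry the subspace distance.

A \emph{judgment} has the form $\forall X.\,s=t$ or $\forall X.\,s=_\epsilon t$, where $s,t$ are terms over $X$ and $\epsilon\in[0,1]$. It \emph{holds in $A$ under} a nonexpansive map $\tau:X\to A$ if $\sem s_\tau=\sem t_\tau$, respectively $d(\sem s_\tau,\sem t_\tau)\le\epsilon$. The algebra $A$ \emph{satisfies} it if it holds under every such $\tau$. A class $\Phi$ of judgments \emph{entails} a judgment if every model of $\Phi$ satisfies it. In \cite{MSV24} a context may be any fuzzy relation. Replacing it by its reflection in $\C$ gives an equivalent judgment and does not increase the number of points, so we take all contexts in $\C$.

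Every judgment can be written $\forall X.\,s(\bar x)\bowtie t(\bar x)$, where $s,t$ are terms in the variables $1,\dots,n$, the tuple $\bar x$ lies in $X^n$, and $\bowtie$ is $=$ or $=_\epsilon$. We call $(n,s,t,\bowtie)$ its \emph{shape} and $(X,\bar x)$ its \emph{pointed context}. Composing interpretations with a pointed map gives the following observation.

\begin{lem}\label{lem:subst}
If two judgments have the same shape, and there is a pointed map from the pointed context of the first to that of the second, then the first entails the second.
\end{lem}

\begin{prop}[{\cite[\S\S 5, 8]{MSV24}}]\label{prop:free}
For every class $\Phi$ of judgments over $\Sigma$ and every space $X$, there is a free model $\eta_X:X\to T_{\Sigma,\Phi}X$. It is generated as a $\Sigma$-algebra by $\eta_X(X)$. A judgment with context $X$ is entailed by $\Phi$ if and only if it holds in $T_{\Sigma,\Phi}X$ under $\eta_X$.
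\end{prop}

Free models form a monad $T_{\Sigma,\Phi}$ on $\C$. We say that $(\Sigma,\Phi)$ \emph{presents} a monad $M$ if $M\cong T_{\Sigma,\Phi}$ as monads. A monad $M$ on $\C$ is a \emph{lifting} of a monad $N$ on $\Set$ if the forgetful functor sends the functor, unit and multiplication of $M$ to those of $N$.

\begin{prop}[{\cite[Theorem 8.13]{MSV24}}]\label{prop:msv}
Let $N$ be the monad on $\Set$ presented by ordinary equations $\Psi$ over $\Sigma$. Say that a class $\Phi$ of judgments over $\Sigma$ \emph{extends} $\Psi$ if, for all spaces $X$ and terms $s,t$ over $X$, it entails $\forall X.\,s=t$ exactly when $\Psi$ entails $s=t$. Then every extension of $\Psi$ presents a lifting of $N$, and every lifting of $N$ is presented by an extension of $\Psi$.
\end{prop}

\subsection{Vop\v{e}nka's Principle}

\emph{Vop\v{e}nka's principle} states that every proper class of structures for one relational language has two distinct members with a homomorphism from one to the other. It is equivalent to its special case for graphs, that is, sets with one binary relation \cite[Chapter 6]{AR94}. It is a large cardinal axiom, consistent relative to a huge cardinal. A \emph{Vop\v{e}nka cardinal} is a strongly inaccessible $\kappa$ such that the principle holds in $V_\kappa$, with all subsets of $V_\kappa$ as classes (see \cite[\S 24]{Kan03}).

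To treat both notions at once, let $\theta$ be either $\Ord$ or a strongly inaccessible cardinal. For $\theta=\Ord$, ``$\theta$ is Vop\v{e}nka'' means that the principle holds, and ``of size less than $\theta$'' means ``a set''.

All structures below are for countable relational languages. This covers $n$-pointed spaces: use a binary relation $d(x,y)\le r$ for each rational $r$, and a unary relation for each entry of the tuple. The homomorphisms are then the pointed maps. A \emph{bad $\theta$-sequence} is a sequence $(K_\alpha)_{\alpha<\theta}$ of structures of size less than $\theta$ with no homomorphism $K_\alpha\to K_\beta$ for $\alpha<\beta$.

\begin{lem}\label{lem:vp}
If $\theta$ is Vop\v{e}nka, there is no bad $\theta$-sequence. Otherwise there is a bad $\theta$-sequence of graphs.
\end{lem}
\begin{proof}
Given a bad sequence, which we may take inside $V_\theta$, add to $K_\alpha$ a disjoint copy of the ordered set $(\alpha,<)$, with two new predicates marking the two parts. A homomorphism from the $\alpha$-th new structure to the $\beta$-th gives a homomorphism $K_\alpha\to K_\beta$ and a strictly increasing map $\alpha\to\beta$. So $\alpha=\beta$, and $\theta$ is not Vop\v{e}nka. For the second claim, enumerate a counterexample to the principle for graphs.
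\end{proof}

\begin{defi}[Width]
The \emph{width} $w(\K)$ of a class $\K$ of structures is the least infinite cardinal $\kappa$ such that every $K\in\K$ has an induced substructure of size less than $\kappa$ that receives a homomorphism from some member of $\K$. If there is no such cardinal, $w(\K)=\infty$.
\end{defi}

\begin{lem}\label{lem:width}
The members of a bad $\theta$-sequence form a class of width $\theta$ (of width $\infty$, if $\theta=\Ord$).
\end{lem}
\begin{proof}
If $\theta$ is a cardinal, the width is at most $\theta$ because the members have size less than $\theta$. Suppose that the width is a cardinal $\lambda<\theta$. For each $\beta$, choose $K'_\beta\subseteq K_\beta$ of size less than $\lambda$ and a homomorphism $K_{f(\beta)}\to K'_\beta$. The $K'_\beta$ have at most $2^\lambda<\theta$ isomorphism types, so one type occurs for unboundedly many indices. Take two such indices $\beta_0,\beta$ with $\beta>f(\beta_0)$. Then $K_{f(\beta_0)}\to K'_{\beta_0}\cong K'_\beta\subseteq K_\beta$ contradicts badness.
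\end{proof}

\section{Presentable Monads}\label{sec:pres}

Presentable monads need not be finitary (see \cite[\S 7]{MSV24}). The correct condition asks for finiteness of elements, and puts no such demand on distances.

\begin{defi}[Finite supports]
A monad $M$ on $\C$ \emph{has finite supports} if every element of every $MX$ lies in the image of $Mi$, for the inclusion $i:Y\to X$ of some finite subspace.
\end{defi}

\begin{thm}\label{thm:pres}
For a monad $M$ on any $\GMet$ category, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is presentable.
\item $M$ preserves surjections and has finite supports.
\item Every element of every $MX$ has the form $M\bar x(u)$, for some $n$, some $\bar x:Dn\to X$ and some $u\in MDn$.
\end{enumerate}
\end{thm}

The proof views the Eilenberg--Moore algebras of $M$ as quantitative algebras. We set this up first, as it is needed again in Section~\ref{sec:rank}.

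\subsection{Interpreting a Signature in a Monad}

An \emph{interpretation of $\Sigma$ in $M$} assigns an element $\sigma_M\in MDn$ to each $n$-ary $\sigma\in\Sigma$. It turns every $M$-algebra $(A,\alpha)$ into a quantitative algebra, with operations
\begin{equation}\label{eq:ops}
\sigma^A(\bar a)=\alpha\big(M\bar a(\sigma_M)\big).
\end{equation}
Every morphism $k:(A,\alpha)\to(B,\beta)$ of $M$-algebras is then a homomorphism, because $k\circ\alpha\circ M\bar a=\beta\circ M(k\circ\bar a)$. In the free algebra $(MX,\mu_X)$, the unit law gives
\begin{equation}\label{eq:gen}
\sigma^{MX}(\eta_X\circ\bar x)=M\bar x(\sigma_M).
\end{equation}

If $M=T_{\Sigma,\Phi}$, the \emph{canonical} interpretation takes $\sigma_M$ to be the value of $\sigma(1,\dots,n)$ in $MDn$. In this case \eqref{eq:ops} gives back the operations of the free model $MX$, since $\mu_X\circ M\bar a$ is the homomorphism extending $\bar a:Dn\to MX$.

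\begin{lem}\label{lem:generic}
Given an interpretation of $\Sigma$ in $M$, a judgment with context $X$ that holds in $MX$ under $\eta_X$ is satisfied by every $M$-algebra.
\end{lem}
\begin{proof}
For an algebra $(A,\alpha)$ and a nonexpansive $\tau:X\to A$, the map $\alpha\circ M\tau$ is a nonexpansive homomorphism sending $\eta_X(x)$ to $\tau(x)$. It therefore sends $\sem t_{\eta_X}$ to $\sem t_\tau$ for every term $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pres}}

\begin{proof}
(b)$\Rightarrow$(c). Every finite subspace of $X$ is the image of a surjection from some $Dn$, and $M$ preserves that surjection.

(c)$\Rightarrow$(b). The map $\bar x$ factors through its finite image, which gives finite supports. It also factors through any surjection $e:X'\to X$, by choosing preimages of the $x_i$. Hence $Me$ is surjective.

(a)$\Rightarrow$(c). An element of $T_{\Sigma,\Phi}X$ is the value of some term $t(\bar x)$ under $\eta_X$. It is the image, under the homomorphism $T_{\Sigma,\Phi}\bar x$, of the value of $t$ in $T_{\Sigma,\Phi}Dn$.

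(c)$\Rightarrow$(a). Let the $n$-ary symbols of $\Sigma$ be the elements of $MDn$, each interpreted as itself. Let $\Phi$ be the class of judgments satisfied by all $M$-algebras. Then $MX$ is a model of $\Phi$. By (c) and \eqref{eq:gen}, each of its elements has the form $\sem t_{\eta_X}$.

We show that $MX$ is the free model on $X$. Given a model $B$ and a nonexpansive $g:X\to B$, put
\[
g^\sharp(\sem t_{\eta_X})=\sem t_g .
\]
If $\sem s_{\eta_X}=\sem t_{\eta_X}$, then $\forall X.\,s=t$ belongs to $\Phi$ by Lemma~\ref{lem:generic}, so $g^\sharp$ is well defined. If $d(\sem s_{\eta_X},\sem t_{\eta_X})=\epsilon$, then $\forall X.\,s=_\epsilon t$ belongs to $\Phi$, so $g^\sharp$ is nonexpansive. By construction it is the unique homomorphism extending $g$.

We obtain isomorphisms of quantitative algebras $T_{\Sigma,\Phi}X\cong MX$ that commute with the units. In both monads, the Kleisli extension of a map is the unique homomorphism extending it. So these isomorphisms also commute with Kleisli extension, and they form a monad isomorphism.
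\end{proof}

A lifting of a finitary monad on $\Set$ clearly satisfies (b), so the existence of a presentation in Proposition~\ref{prop:msv} is a special case. The theorem also covers the framework of \cite{MPP16}, where operations must be nonexpansive for the maximum metric on $A^n$. Recall that a monad on $\Met$ is \emph{enriched} if $\sup_u d(Mf(u),Mg(u))\le\sup_x d(fx,gx)$ for all parallel maps $f,g$.

\begin{cor}\label{cor:mpp}
A monad on $\Met$ has a presentation all of whose models have nonexpansive operations if and only if it is enriched, preserves surjections and has finite supports.
\end{cor}
\begin{proof}
If $M$ is enriched, the operations \eqref{eq:ops} are nonexpansive. Nonexpansiveness of an operation is expressed by judgments \cite[\S 9.1]{MSV24}, and these then belong to the class $\Phi$ constructed above.

Conversely, suppose that the operations are nonexpansive, and let $f,g:X\to Y$. Induction on $t$ gives $d(\sem t_{\eta_Y f},\sem t_{\eta_Y g})\le\sup_x d(fx,gx)$. The two elements on the left are the images of $\sem t_{\eta_X}$ under $Mf$ and $Mg$, so $M$ is enriched. The other two conditions follow from Theorem~\ref{thm:pres}.
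\end{proof}

\section{The Rank of a Presentable Monad}\label{sec:rank}

\begin{defi}[Rank]
The \emph{rank} $\rk M$ of a presentable monad $M$ is the least infinite cardinal $\kappa$ such that $M$ has a presentation, over some signature, in which every context has fewer than $\kappa$ points. If there is no such cardinal, $\rk M=\infty$.
\end{defi}

Rank $\aleph_0$ thus means that finite contexts suffice. Up to renaming of variables, the judgments with contexts of bounded size form a set. So $\rk M<\infty$ exactly when $M$ is presented by a set of judgments.

\begin{thm}\label{thm:rank}
Let $M$ be a presentable monad on $\C$ and let $\kappa$ be an infinite cardinal. Call a space, or a judgment, \emph{small} if the space, or the context, has fewer than $\kappa$ points. The following are equivalent.
\begin{enumerate}[(a)]
\item $\rk M\le\kappa$.
\item For every presentation $(\Sigma,\Phi)$ of $M$, the small judgments entailed by $\Phi$ have the same models as $\Phi$.
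\item If $M'$ is presentable and $q:M'\to M$ is a monad morphism with $q_Y$ invertible for all small $Y$, then $q$ is invertible.
\end{enumerate}
They are implied by the following condition.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item Every $MX$ is the colimit of the $MY$, for $Y$ ranging over the small subspaces of $X$.
\end{enumerate}
If $\kappa$ is uncountable and regular, all four are equivalent to the following one.
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item $M$ preserves $\kappa$-directed colimits.
\end{enumerate}
\end{thm}
\begin{proof}
(b)$\Rightarrow$(a) is immediate.

(a)$\Rightarrow$(c). We may assume that $M=T_{\Sigma,\Phi}$, where $\Phi$ consists of small judgments. Interpret $\Sigma$ canonically in $M$. Since $Dn$ is small, we can interpret $\Sigma$ in $M'$ by $\sigma_{M'}=q_{Dn}^{-1}(\sigma_M)$. Each $q_X$ commutes with the units. It is also a homomorphism, because for $\bar a:Dn\to M'X$ the monad morphism laws give
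\[
q_X\circ\mu'_X\circ M'\bar a=\mu_X\circ M(q_X\circ\bar a)\circ q_{Dn}.
\]
For small $Y$, the map $q_Y$ is therefore an isomorphism of quantitative algebras. So a judgment of $\Phi$ with context $Y$ holds in $M'Y$ under $\eta'_Y$. By Lemma~\ref{lem:generic}, every $M'X$ is a model of $\Phi$.

Freeness now gives a homomorphism $r:MX\to M'X$ with $r\circ\eta_X=\eta'_X$, and also $q_X\circ r=\id$. By Theorem~\ref{thm:pres}, each element of $M'X$ lies in the image of a homomorphism $M'\bar x:M'Dn\to M'X$. The algebra $M'Dn\cong MDn$ is generated by the image of the unit, so $M'X$ is generated by $\eta'_X(X)$. Hence $r$ is surjective, and it is inverse to $q_X$.

(c)$\Rightarrow$(b). Let $\Phi'$ consist of the small judgments entailed by $\Phi$. The homomorphisms $q_X:T_{\Sigma,\Phi'}X\to T_{\Sigma,\Phi}X$ extending the units form a monad morphism. By Proposition~\ref{prop:free}, $q_X$ is invertible if and only if $\Phi'$ and $\Phi$ entail the same judgments with context $X$. This holds for small $X$, hence for all $X$ by (c).

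(d)$\Rightarrow$(c). For the inclusions $i:Y\to X$ of small subspaces, the maps $M'i\circ q_Y^{-1}$ form a cocone. It induces $r:MX\to M'X$ with $q_X\circ r=\id$. The map $r$ is surjective because $M'$ has finite supports, so it is inverse to $q_X$.

Now let $\kappa$ be uncountable and regular. Then (e)$\Rightarrow$(d), since $X$ is the $\kappa$-directed colimit of its small subspaces.

(a)$\Rightarrow$(e). Let $\Phi$ be a presentation by small judgments. The colimit $A$ of a $\kappa$-directed diagram $(A_j)$ in $\FRel$ is the colimit of the underlying sets, and the distance of two points is the infimum of the distances of their representatives. This infimum is attained, because countably many indices have an upper bound. By regularity, every nonexpansive map from a small fuzzy relation to $A$ factors nonexpansively through some $A_j$. In particular, $A$ lies in $\C$ if all $A_j$ do.

Suppose that the diagram consists of models of $\Phi$ and homomorphisms. As arities are finite, $A$ has a unique algebra structure making the colimit maps homomorphisms. By the factorisation property, $A$ satisfies $\Phi$, and it is then the colimit in the category of models. So the forgetful functor from models to $\C$ preserves $\kappa$-directed colimits. Its left adjoint preserves all colimits, and $M$ is their composite.
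\end{proof}

Recall that a functor is \emph{accessible} if it preserves $\kappa$-directed colimits for some regular $\kappa$.

\begin{cor}
A monad on $\C$ is presented by a set of judgments if and only if it is accessible, preserves surjections and has finite supports.
\end{cor}

For $\kappa=\aleph_0$, condition (d) is not necessary.

\begin{exa}\label{exa:finite}
Take $\C=\FRel$ and $\Sigma=\emptyset$. Let $M$ be presented by the judgments with finite contexts expressing
\[
d(z,z)\le\tfrac1n\ \Rightarrow\ d(x,y)\le\tfrac12+\tfrac1n\quad(n\ge3),
\qquad\qquad d(x,y)\le\tfrac12\ \Rightarrow\ x=y .
\]
Let $X=\{z_3,z_4,\dots\}$, with $d(z_n,z_n)=1/n$ and all other distances $1$. Then $MX$ is a single point. If $Y\subseteq X$ is finite with largest index $m$, then $\min\{d,\frac12+\frac1m\}$ makes $Y$ a model, so $MY$ has the same points as $Y$. The colimit of the $MY$ is therefore infinite.
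\end{exa}

\section{Liftings of Prescribed Rank}\label{sec:liftings}

In this section we determine how large the presentations of liftings must be. A monad on $\Set$ is \emph{nontrivial} if its unit is injective. This excludes only the monads whose algebras all have at most one element.

\begin{thm}\label{thm:spectrum}
Let $\C$ be standard, for instance $\FRel$ or $\Met$. Let $N$ be a nontrivial finitary monad on $\Set$, presented by equations $\Psi$ over $\Sigma$.
\begin{enumerate}[(1)]
\item If $\kappa$ is an infinite cardinal that is not Vop\v{e}nka, then $N$ has a lifting to $\C$ of rank exactly $\kappa$.
\item If $\kappa$ is a Vop\v{e}nka cardinal and $|\Sigma|<\kappa$, then no lifting of $N$ to $\C$ has rank $\kappa$.
\item Every lifting of $N$ to $\C$ is presented by a set of judgments if and only if Vop\v{e}nka's principle holds.
\end{enumerate}
\end{thm}

The proof has four steps. We encode graphs as metric spaces (Subsection~\ref{sub:encode}), and turn any class of graphs into a lifting whose rank is the width of the class (Subsection~\ref{sub:lift}). We then construct classes of each required width (Subsection~\ref{sub:widths}). Finally, we show that a Vop\v{e}nka cardinal allows presentations to be shortened (Subsection~\ref{sub:short}).

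\subsection{Encoding Graphs as Metric Spaces}\label{sub:encode}

A \emph{3-graph} is a set with three binary relations, $G=(V,E_1,E_2,E_3)$. A graph is viewed as a 3-graph with $E_2=E_3=\emptyset$.

Any nonempty metric context can be collapsed to a point, so only the conclusion of a judgment can force an interpretation to retain information. We arrange that keeping two particular points apart retains a whole 3-graph.

\begin{defi}
The space $X_G$ has as points $a$, $b$ and the pairs $(v,k)$ with $v\in V$ and $0\le k\le4$. We declare \emph{adjacent}
\begin{itemize}
\item $(v,0)$ and $(v,k)$, for $v\in V$ and $1\le k\le4$, and
\item $(u,k)$ and $(v,4)$, for $1\le k\le3$ and $(u,v)\in E_k$.
\end{itemize}
The distance is symmetric and vanishes on the diagonal. We put
\[
d(a,b)=\tfrac{16}{20},\qquad d(a,(v,k))=\tfrac{10+k}{20},\qquad d(b,(v,k))=\tfrac{15-k}{20}.
\]
Two distinct points other than $a,b$ have distance $\frac{10}{20}$ if they are adjacent, and $\frac{15}{20}$ otherwise.
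\end{defi}

All nonzero distances lie in $[\frac12,\frac45]$. So $X_G$ is a metric space, and it belongs to every standard category.

\begin{lem}\label{lem:encode}
A homomorphism $H\to G$ induces a nonexpansive map $X_H\to X_G$ fixing $a$ and $b$. Conversely, if some nonexpansive $h:X_H\to X_G$ has $d(ha,hb)>\frac34$, then there is a homomorphism $H\to G$.
\end{lem}
\begin{proof}
A homomorphism $g$ induces $(v,k)\mapsto(gv,k)$. This preserves adjacency and the distances to $a$ and $b$, so it is nonexpansive.

For the converse we may assume that $H$ is nonempty. The only two points at distance greater than $\frac34$ are $a$ and $b$, so $\{ha,hb\}=\{a,b\}$. Every other point of $X_H$ is within $\frac34$ of both $a$ and $b$, so its image is neither $a$ nor $b$. If $ha=b$, then $h(v,0)$ would be within $\frac{10}{20}$ of $b$, whereas $d(b,(w,l))\ge\frac{11}{20}$ for all $w,l$. Thus $h$ fixes $a$ and $b$.

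Let $h(v,k)=(w,l)$. The distances to $a$ give $l\le k$, and those to $b$ give $l\ge k$. So $h$ preserves second coordinates. Adjacent points have different second coordinates, so their images are distinct and within $\frac{10}{20}$ of each other, hence adjacent.

Define $g$ by $h(v,0)=(gv,0)$. For $k\ge1$, the only point with second coordinate $k$ adjacent to $(gv,0)$ is $(gv,k)$. Therefore $h(v,k)=(gv,k)$. If $(u,v)\in E_k$ in $H$, then $(gu,k)$ and $(gv,4)$ are adjacent, which means that $(gu,gv)\in E_k$ in $G$.
\end{proof}

\subsection{From a Class of Graphs to a Lifting}\label{sub:lift}

Let $\C$, $N$, $\Sigma$ and $\Psi$ be as in Theorem~\ref{thm:spectrum}. We read the equations of $\Psi$ as judgments with contexts $Dn$. For a class $\G$ of 3-graphs, put
\[
\phi_G=\big(\forall X_G.\;a=_{3/4}b\big),\qquad\qquad \Phi_\G=\Psi\cup\{\phi_G\mid G\in\G\}.
\]

For a space $Y$, let $Y^+$ be the free $\Psi$-algebra on the points of $Y$, with injective unit $\eta$. Give it the distance
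\[
d(u,u')=\begin{cases} d(y,y') & \text{if } u=\eta y\text{ and }u'=\eta y',\\ 0 & \text{if } u=u'\notin\eta(Y),\\ 1&\text{otherwise.}\end{cases}
\]
Each of (R), (I), (S), (T) passes from $Y$ to $Y^+$. So $Y^+$ is a quantitative algebra over $\C$, and it satisfies $\Psi$.

\begin{lem}\label{lem:lift}
The class $\Phi_\G$ presents a lifting of $N$, and its rank is $w(\G)$.
\end{lem}
\begin{proof}
\emph{It presents a lifting.} Replacing $d$ by $\min\{d,\frac34\}$ preserves each of (R), (I), (S), (T). It turns $Y^+$ into a model of $\Phi_\G$, and $\eta$ remains nonexpansive. So if $\Phi_\G$ entails $\forall Y.\,s=t$, then $s$ and $t$ are equal in the free $\Psi$-algebra, that is, $\Psi$ entails $s=t$. The converse holds because $\Psi\subseteq\Phi_\G$. Thus $\Phi_\G$ extends $\Psi$, and Proposition~\ref{prop:msv} applies.

\emph{The rank is at most the width.} Suppose that $w(\G)=\kappa<\infty$. For each $G\in\G$, choose $G'\subseteq G$ of size less than $\kappa$ and a homomorphism $H\to G'$ with $H\in\G$. By Lemmas~\ref{lem:subst} and \ref{lem:encode}, $\phi_H$ entails $\phi_{G'}$, and $\phi_{G'}$ entails $\phi_G$. So replacing each $\phi_G$ by $\phi_{G'}$ does not change the models, and each $X_{G'}$ has fewer than $\kappa$ points.

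\emph{The width is at most the rank.} Suppose that the rank is $\kappa<\infty$, and let $G\in\G$. The algebra $A=X_G^+$ violates $\phi_G$ under $\eta$. By Theorem~\ref{thm:rank}(b), there is a judgment $\phi$, entailed by $\Phi_\G$ and with a context $Z$ of fewer than $\kappa$ points, that fails in $A$ under some $\tau:Z\to A$.

Each element of $A$ is the value of a term, which has finitely many variables. So there is an induced substructure $G'\subseteq G$ of size less than $\kappa$ such that $\tau(Z)$ lies in the subalgebra $B$ generated by $\eta(X_{G'})$. This algebra violates $\phi$, so it is not a model of $\Phi_\G$. It does satisfy $\Psi$. Hence there are $H\in\G$ and a nonexpansive $h:X_H\to B$ with $d(ha,hb)>\frac34$.

We claim that $h$ takes its values in $\eta(X_{G'})$. All self-distances in $A$ are $0$, so $ha\ne hb$. For any $x\in X_H$, the point $hx$ therefore differs from one of $ha$ and $hb$, and it is at distance less than $1$ from both. By the definition of the distance on $A$, we get $hx=\eta y$ for some $y\in X_G$. Choose any function $p:X_G\to X_G$ that fixes $X_{G'}$ pointwise and has image $X_{G'}$. The endomorphism $Np$ of the free $\Psi$-algebra fixes $B$ pointwise, so $\eta y=Np(\eta y)=\eta(py)$. As $\eta$ is injective, $y=py\in X_{G'}$. This proves the claim.

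Since $\eta$ preserves distances, Lemma~\ref{lem:encode} now gives a homomorphism $H\to G'$. Thus $w(\G)\le\kappa$.
\end{proof}

\subsection{Classes of Prescribed Width}\label{sub:widths}

We use a theorem of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH65}: every set carries a \emph{rigid} binary relation, that is, one whose only endomorphism is the identity.

\begin{lem}\label{lem:widths}
Every infinite cardinal $\kappa$ that is not Vop\v{e}nka is the width of a set of 3-graphs. If Vop\v{e}nka's principle fails, some class of 3-graphs has width $\infty$.
\end{lem}
\begin{proof}
The empty class has width $\aleph_0$. For infinite $\lambda$, let $K_\lambda$ be the graph $(\lambda,\ne)$. Its endomorphisms are injective, so $\{K_\lambda\}$ has width $\lambda^+$. Strongly inaccessible $\kappa$, and the claim about $\infty$, are covered by Lemmas~\ref{lem:vp} and \ref{lem:width}.

There remains an uncountable limit cardinal $\kappa$ that is not strongly inaccessible. It is singular or not a strong limit, so there is an infinite $\nu<\kappa$ with $\cf\kappa\le2^\nu$. For $i<\cf\kappa$, choose infinite cardinals $\lambda_i<\kappa$ with supremum $\kappa$. Choose also pairwise incomparable subsets $A_i\subseteq\nu$. These exist because the graphs of the functions $\nu\to2$ are $2^\nu$ pairwise incomparable subsets of $\nu\times2$. Let $R$ be a rigid relation on $\nu$. Every point of $\nu$ occurs in a pair of $R$, since otherwise an endomorphism could move it.

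Let $G_i$ be the 3-graph on the disjoint union $\nu\sqcup\lambda_i$ with
\[
E_1=R,\qquad E_2=\{(x,x)\mid x\in A_i\},\qquad E_3=\{(x,y)\in\lambda_i^2\mid x\ne y\}.
\]
A homomorphism $G_j\to G_i$ preserves $E_1$, so it maps $\nu$ into $\nu$ and is the identity there. It preserves $E_2$, so $A_j\subseteq A_i$ and $j=i$. It preserves $E_3$, so its image has at least $\lambda_i$ points. The width of $\{G_i\mid i<\cf\kappa\}$ therefore exceeds every $\lambda_i$. It is at most $\kappa$ because each $G_i$ has size less than $\kappa$.
\end{proof}

\subsection{Shortening Presentations}\label{sub:short}

In the next lemma $\C$ is an arbitrary $\GMet$ category, and $\theta$ is $\Ord$ or a strongly inaccessible cardinal.

\begin{lem}\label{lem:short}
Suppose that, for every $n$, there is no bad $\theta$-sequence of $n$-pointed spaces. If $|\Sigma|<\theta$ and all contexts in $\Phi$ have size less than $\theta$, then $\Phi$ has the same models as one of its subsets of size less than $\theta$.
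\end{lem}
\begin{proof}
Fix a shape, and let $\K$ be the class of pointed contexts of the judgments of that shape in $\Phi$. There is $\K_0\subseteq\K$, of size less than $\theta$, such that every member of $\K$ receives a pointed map from a member of $\K_0$. Otherwise we could recursively choose, for each $\beta<\theta$, a member receiving no map from those chosen before, and this would be a bad $\theta$-sequence. By Lemma~\ref{lem:subst}, the judgments given by $\K_0$ entail all judgments of that shape in $\Phi$.

There are at most $|\Sigma|+2^{\aleph_0}<\theta$ shapes. The union of the resulting sets of judgments therefore has size less than $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Lemmas~\ref{lem:lift} and \ref{lem:widths} give (1). They also give a lifting of rank $\infty$ when Vop\v{e}nka's principle fails. When it holds, Lemmas~\ref{lem:vp} and \ref{lem:short} with $\theta=\Ord$ reduce any presentation to a set. This proves (3).

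For (2), let $M$ be a lifting with $\rk M\le\kappa$. By Proposition~\ref{prop:msv} it has a presentation over $\Sigma$. By Theorem~\ref{thm:rank}(b), we may take all contexts of size less than $\kappa$. By Lemmas~\ref{lem:vp} and \ref{lem:short}, fewer than $\kappa$ of these judgments suffice. As $\kappa$ is regular, the sizes of their contexts are bounded by some infinite $\lambda<\kappa$. So $\rk M\le\lambda^+<\kappa$.
\end{proof}

Taking $\Psi=\emptyset$ and $\G=\{K_\kappa\}$ in Lemma~\ref{lem:lift} answers the question of \cite[\S 10]{MSV24}.

\begin{cor}
Over any standard category and any signature, and for every infinite $\kappa$, the single judgment $\phi_{K_\kappa}$ is not equivalent to any class of judgments whose contexts have fewer than $\kappa$ points.
\end{cor}

\begin{rem}
For the identity monad we can take $\Sigma=\emptyset$, so that nonexpansiveness of operations is vacuous. Hence the same ranks occur for basic quantitative inferences in the sense of \cite{MPP16}, once infinitely many premises are allowed.
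\end{rem}

\section{From Standard Categories to Arbitrary Ones}\label{sec:bases}

For a general $\GMet$ category, the size of presentations is governed by its pointed spaces alone.

\begin{thm}\label{thm:base}
Let $\C$ be any $\GMet$ category and $\kappa$ an infinite cardinal.
\begin{enumerate}[(1)]
\item All presentable monads on $\C$ have rank at most $\kappa$ if and only if, for every $n$, every $n$-pointed space has a pointed endomorphism whose image has fewer than $\kappa$ points.
\item All presentable monads on $\C$ are presented by sets if and only if, for every $n$, there is no bad $\Ord$-sequence of $n$-pointed spaces.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that for every class $\K$ of $n$-pointed spaces there is a presentable monad $M$ with $w(\K)\le\rk M$. Take two $n$-ary symbols $f,g$, and let $M$ be presented by the judgments $\forall X.\,f(\bar x)=g(\bar x)$ for $(X,\bar x)\in\K$. Suppose that $\rk M=\lambda<\infty$, and let $(X,\bar x)\in\K$. We need a subspace of size less than $\lambda$ that receives a pointed map from a member of $\K$. If $X$ has at most one point, take $X$ itself.

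Otherwise choose $y_0\ne y_1$ in $X$. Let $f$ be constantly $y_0$, and let $g$ take the value $y_1$ at $\bar x$ and $y_0$ elsewhere. This algebra is not a model. By Theorem~\ref{thm:rank}(b), some entailed judgment with a context $Z$ of fewer than $\lambda$ points fails in it under some $\tau$. The subspace $Y$ consisting of $\tau(Z)$, $y_0$, $y_1$ and the entries of $\bar x$ is a subalgebra, and the same judgment fails in $Y$. So there are $(X',\bar x')\in\K$ and a nonexpansive $h:X'\to Y$ with $f(h\bar x')\ne g(h\bar x')$. This forces $h\bar x'=\bar x$, as required.

Applying this to one-element classes gives ``only if'' in (1). Applying it to a bad sequence, with Lemma~\ref{lem:width}, gives ``only if'' in (2). The converse in (2) is Lemma~\ref{lem:short}. For the converse in (1), let $Y$ be the image of a pointed endomorphism of a pointed context $(X,\bar x)$. There are pointed maps both ways between $(X,\bar x)$ and $(Y,\bar x)$. By Lemma~\ref{lem:subst}, the context $X$ can be replaced by $Y$.
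\end{proof}

We apply this to the categories defined by the five axioms of Section~\ref{sec:background}, which are those considered in \cite{MSV22}.

\begin{thm}\label{thm:five}
Let $\C$ be defined by a subset $\mathcal A$ of \textup{(R), (I), (S), (T), (ST)}.
\begin{enumerate}[(1)]
\item If $\mathcal A$ contains \textup{(R)}, \textup{(S)} and \textup{(ST)}, every presentable monad on $\C$ has rank $\aleph_0$.
\item In all other cases, no cardinal bounds the ranks.
\item If $\mathcal A$ omits \textup{(S)} or \textup{(ST)}, all presentable monads on $\C$ are presented by sets if and only if Vop\v{e}nka's principle holds.
\end{enumerate}
\end{thm}
\begin{proof}
The ``if'' direction of (3) follows from Lemma~\ref{lem:vp} and Theorem~\ref{thm:base}(2). If $\mathcal A$ omits (ST), then $\C$ is standard and Theorem~\ref{thm:spectrum} gives the rest. Assume from now on that $\mathcal A$ contains (ST). Note that (ST) implies (T).

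\emph{Case 1: $\mathcal A$ contains (R) and (S).} Let $F$ be the set of entries of the tuple of a pointed space $X$. If $F$ is empty, use a constant endomorphism, or the identity if $X$ is empty. Otherwise order $F$ linearly, and let $px$ be the first point of $F$ nearest to $x$. Let $r=d(x,y)$. If $d(x,px)\le r$, then (ST) gives $d(y,py)\le d(y,px)\le r$, and hence $d(px,py)\le r$. If $d(x,px)>r$, then (ST) gives $d(x,z)=d(y,z)$ for all $z\in F$, so $px=py$. Thus $p$ is nonexpansive. For $x\in F$ we have $d(x,px)=0$, so redefining $px=x$ on $F$ changes no distance. This gives a pointed endomorphism with finite image, and Theorem~\ref{thm:base}(1) applies.

\emph{Case 2: $\mathcal A$ omits (S).} Give a poset the distance $d(x,y)=0$ if $x=y$, $\frac12$ if $x<y$, and $1$ otherwise. It satisfies (R), (I) and (ST), and the nonexpansive maps between such spaces are the monotone ones. For a graph $G=(V,E)$, order $V\times\{0,1,2,3\}$ by
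\[
(v,0)<(v,1),\quad (v,2)<(v,1),\quad (v,2)<(v,3),\quad\text{and}\quad (u,0)<(v,3)\ \text{ for }(u,v)\in E.
\]
For each $k$, add two points $c_k,c'_k$. They lie above all $(v,k)$ if $k$ is even, and below all $(v,k)$ if $k$ is odd. No element is both above and below another, so this is a poset $P_G$. We point it by the eight new points.

The common lower bounds of $c_k,c'_k$ for even $k$, and their common upper bounds for odd $k$, are exactly the points $(v,k)$. So a pointed map $h:P_H\to P_G$ preserves second coordinates. Define $g$ by $h(v,1)=(gv,1)$. The first three inequalities give $h(v,k)=(gv,k)$ for all $k$, and the fourth shows that $g$ is a homomorphism $H\to G$.

Every pointed endomorphism of $P_{K_\lambda}$ therefore has an image of size $\lambda$. Moreover, a bad sequence of graphs gives a bad sequence of $8$-pointed spaces. Now apply Theorem~\ref{thm:base} and Lemma~\ref{lem:vp}.

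\emph{Case 3: $\mathcal A$ contains (S) and omits (R).} For an infinite regular $\lambda$, let $X$ be the set of finite strictly decreasing sequences of ordinals below $\lambda$. Put $d(u,v)=2^{-m}$, where $m$ is the length of the longest common prefix of $u$ and $v$. This satisfies (S) and (ST). It satisfies (I) because no distance is $0$.

Let $h:X\to X$ be nonexpansive. Comparing self-distances shows that $hu$ is at least as long as $u$. Let $h'u$ be its prefix of the same length as $u$. Then $h'$ preserves the prefix order. We claim that if $u$ ends with $\beta$, then $h'u$ ends with an ordinal $\beta'\ge\beta$. Indeed, for each $\gamma<\beta$, induction on $\beta$ shows that $h'(u\gamma)$ extends $h'u$ by an ordinal $\gamma'\ge\gamma$, and $\gamma'<\beta'$.

So the first entries of the sequences in the image of $h$ are cofinal in $\lambda$, and the image has $\lambda$ points. Theorem~\ref{thm:base}(1), with $n=0$, shows that the ranks are unbounded.
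\end{proof}

\section{Comparison with Relevant Literature}\label{sec:comparison}

\subsection{Comparison with \cite{MSV24} by Mio et al.}

We use the framework of \cite{MSV24} unchanged, together with its free algebras and its correspondence between liftings and extensions. Theorem~\ref{thm:pres} replaces its sufficient condition for presentability by a necessary and sufficient one. The presentation in our proof is again a proper class. Theorem~\ref{thm:spectrum} shows that no construction can avoid this, even for liftings of the identity monad on $\Met$, unless Vop\v{e}nka's principle holds.

\subsection{Comparison with Characterisations of Enriched Monads}

For uncountable regular $\lambda$, the enriched $\lambda$-accessible monads on metric spaces that preserve surjections are those presented by nonexpansive operations of arity less than $\lambda$ and contexts of size less than $\lambda$. This is due to Ad\'amek \cite{Ada22} for $\lambda=\aleph_1$, and to Ad\'amek, Dost\'al and Velebil \cite{ADV22} in general; they note that it fails for $\lambda=\aleph_0$. Rosick\'y \cite{Ros22} extends it to other closed categories, and Mardare, Ghani and Rischel \cite[Theorem 8.1]{MGR25} give a related result for countable arities. Finite contexts are treated for ultrametric spaces in \cite{Ada22} and for posets in \cite{ADV26}.

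The role of surjections comes from these works. So does the use of the elements of $MDn$ as operation symbols, which goes back to Lawvere and Linton. The equivalence of (a) and (e) in Theorem~\ref{thm:rank} is the analogue of their accessibility condition. Our results separate the arity of operations from the size of contexts, and they need neither enrichment nor accessibility.

Condition (c) of Theorem~\ref{thm:rank} is inspired by the nervous monads of Bourke and Garner \cite{BG19}. With Corollary~\ref{cor:mpp}, its case $\kappa=\aleph_0$ describes the monads on $\Met$ presented by finitary nonexpansive operations and finite contexts. The more restrictive case of discrete contexts is characterised by Ad\'amek \cite{Ada26}. Mio and Riba \cite{MR26} study a different finiteness property, the existence of finite proofs.

\subsection{Comparison with Work on Classes Defined by Implications}

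The variety theorems of \cite{MPP17,MU19,JMU24} describe by closure properties the classes of algebras definable with contexts of a prescribed kind. Our lower bounds use only the elementary fact that a failure of a judgment is witnessed in a subalgebra.

It is classical that Vop\v{e}nka's principle governs whether classes of structures defined by implications can be defined by sets of implications. The idea goes back to Fisher; see \cite{Ada90} and \cite[Chapter 6]{AR94}. Lemma~\ref{lem:short} is an instance of that argument. Encoding graphs in other categories, including metric spaces, is also a classical method \cite{Trn72,PT80}. The contribution of Section~\ref{sec:liftings} is an encoding that is controlled by one quantitative equation and identifies no terms. This is what gives liftings of every nontrivial finitary monad, and lets us compute their ranks exactly.

\section{Conclusions and Directions for Future Work}\label{sec:conclusion}

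We have characterised the presentable monads on every category of generalised metric spaces, as well as those of rank at most any given cardinal. On fuzzy relations and metric spaces, we have determined the possible ranks of the liftings of a finitary monad, apart from Vop\v{e}nka cardinals not exceeding the size of its signature.

A first question left open concerns partial ultrametric spaces, which satisfy (S) and (ST) but not necessarily (R). There the ranks are unbounded, and Vop\v{e}nka's principle implies that sets of judgments suffice. We have not determined whether the principle is needed.

A second question concerns enrichment. The liftings of Section~\ref{sec:liftings} are not enriched in general. We do not know which ranks occur among the enriched liftings of a given monad, such as the finite powerset monad or the distribution monad.

\begin{thebibliography}{MGR25}

\bibitem[Ad\'a90]{Ada90} J.~Ad\'amek. How many variables does a quasivariety need? \emph{Algebra Universalis} 27:44--48, 1990.

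\bibitem[Ad\'a22]{Ada22} J.~Ad\'amek. Varieties of quantitative algebras and their monads. In \emph{Proc.\ LICS}, 2022.

\bibitem[Ad\'a26]{Ada26} J.~Ad\'amek. Strongly finitary metric monads are too strong. arXiv:2601.03180.

\bibitem[ADV22]{ADV22} J.~Ad\'amek, M.~Dost\'al and J.~Velebil. Quantitative algebras and a classification of metric monads. arXiv:2210.01565.

\bibitem[ADV26]{ADV26} J.~Ad\'amek, M.~Dost\'al and J.~Velebil. Basic varieties of ordered algebras. arXiv:2612.41233.

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem[BG19]{BG19} J.~Bourke and R.~Garner. Monads and theories. \emph{Advances in Mathematics} 351:1024--1071, 2019.

\bibitem[JMU24]{JMU24} J.~Jurka, S.~Milius and H.~Urbat. Algebraic reasoning over relational structures. In \emph{Proc.\ MFPS}, 2024.

\bibitem[Kan03]{Kan03} A.~Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.

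\bibitem[MGR25]{MGR25} R.~Mardare, N.~Ghani and E.~Rischel. Metric equational theories. arXiv:2509.14094.

\bibitem[MPP16]{MPP16} R.~Mardare, P.~Panangaden and G.~Plotkin. Quantitative algebraic reasoning. In \emph{Proc.\ LICS}, 2016.

\bibitem[MPP17]{MPP17} R.~Mardare, P.~Panangaden and G.~Plotkin. On the axiomatizability of quantitative algebras. In \emph{Proc.\ LICS}, 2017.

\bibitem[MR26]{MR26} M.~Mio and C.~Riba. Compact quantitative equational theories as monad restrictions. In \emph{Proc.\ MFPS}, 2026. arXiv:2610.13201.

\bibitem[MSV22]{MSV22} M.~Mio, R.~Sarkis and V.~Vignudelli. Beyond nonexpansive operations in quantitative algebraic reasoning. In \emph{Proc.\ LICS}, 2022.

\bibitem[MSV24]{MSV24} M.~Mio, R.~Sarkis and V.~Vignudelli. Universal quantitative algebra for fuzzy relations and generalised metric spaces. \emph{Logical Methods in Computer Science} 20(4):19, 2024.

\bibitem[MU19]{MU19} S.~Milius and H.~Urbat. Equational axiomatization of algebras with structure. In \emph{Proc.\ FoSSaCS}, 2019.

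\bibitem[PT80]{PT80} A.~Pultr and V.~Trnkov\'a. \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}. North-Holland, 1980.

\bibitem[Ros22]{Ros22} J.~Rosick\'y. Discrete equational theories. arXiv:2204.02590.

\bibitem[Trn72]{Trn72} V.~Trnkov\'a. Non-constant continuous mappings of metric or compact Hausdorff spaces. \emph{Comment.\ Math.\ Univ.\ Carolinae} 13:283--295, 1972.

\bibitem[VPH65]{VPH65} P.~Vop\v{e}nka, A.~Pultr and Z.~Hedrl\'in. A rigid relation exists on any set. \emph{Comment.\ Math.\ Univ.\ Carolinae} 6:149--155, 1965.

\end{thebibliography}
\end{document}
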